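# Every odd prime occurs in the torsion of universal Lie nilpotent associative rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R_n=\mathbb Z\langle X\rangle/T^{(n)}$ be the universal Lie nilpotent associative ring of class $n-1$. Deryabina and Krasilnikov determined the torsion subgroup of $R_4$, which is an elementary abelian 3-group. It has been expected that $R_5$ is torsion-free and that only 3-torsion occurs for larger $n$. We disprove both expectations. For every prime $p\ge5$, the ring $R_n$ has $p$-torsion whenever $n>2(p-1)^2$. It has 3-torsion for every $n\ge4$. For $n=5$ we give an explicit basis of an infinite direct summand of the torsion subgroup.

## 1. Introduction

Let $X$ be a countably infinite set and $A=\mathbb Z\langle X\rangle$. For a ring $R$, let $T^{(n)}(R)$ be the ideal generated by all left-normed commutators $[a_1,\dots,a_n]$, with $T^{(1)}(R)=R$. Put $T^{(n)}=T^{(n)}(A)$ and $R_n=A/T^{(n)}$. Torsion always refers to the additive group.

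### Previous results

The groups $R_2$ and $R_3$ are free abelian [1]. Krasilnikov [10] found 3-torsion in $R_4$. Write
$$v_k(x_1,\dots,x_{2k+3})=[x_1,x_2]\cdots[x_{2k-1},x_{2k}]\,[x_{2k+1},x_{2k+2},x_{2k+3}].$$
Deryabina and Krasilnikov [4] proved that $\operatorname{Tor}R_4$ is an $\mathbb F_3$-space with basis
$$x_{j_1}\cdots x_{j_l}\,v_k(x_{i_1},\dots,x_{i_{2k+3}}),\qquad l\ge0,\ k\ge1,\ j_1\le\dots\le j_l,\ i_1<\dots<i_{2k+3}.\tag{1}$$

Costa and Krasilnikov [2] found generators of $T^{(5)}$ and asked whether $R_5$ is free abelian. Pchelintsev proved that $R_5$ has no $p$-torsion for $p\ge5$ [12], and that the three-generator analogues of all the $R_n$ are torsion-free [11].

Computer calculations of Cordwell, Fei and Zhou [3, Appendix] found 3-torsion in $T^{(i)}/T^{(i+1)}$ for $i=3,5,6,7$, and no other torsion. They record Krasilnikov's prediction that only 3-torsion occurs in these quotients.

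The resulting open problem is stated in [6, Remark 1]: *is $\operatorname{Tor}R_5=0$, and is $\operatorname{Tor}R_n$ a non-trivial (elementary) abelian 3-group for every $n>5$?*

### New results

We show that the torsion is non-trivial for all $n>5$, and that the other two expectations are false.

**Theorem A.** *Let $p\ge5$ be a prime. For every $n>2(p-1)^2$, the group $R_n$ contains an element of order $p$.*

Thus $\operatorname{Tor}R_n$ is not a 3-group for any $n\ge33$. Since $R_n$ is filtered by the groups $T^{(i)}/T^{(i+1)}$, every odd prime also occurs in the torsion of these quotients.

**Theorem B.** *For every $n\ge4$, the group $R_n$ contains an element of order 3. Hence $R_n$ is torsion-free if and only if $n\le3$.*

For $n=5$ we can be explicit. Reading indices modulo 5, put
$$w(x_1,\dots,x_5)=\sum_{i=1}^5\big[\,[x_{i+1},x_{i+4}]\,[x_{i+2},x_{i+3}],\ x_i\,\big].$$

**Theorem C.** *We have $\operatorname{Tor}R_5=\mathcal B\oplus\operatorname{Tor}(T^{(4)}/T^{(5)})$, where $\mathcal B$ is an $\mathbb F_3$-space with basis*
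$$x_{j_1}\cdots x_{j_l}\,w(x_{i_1},\dots,x_{i_5})\,[x_{i_6},x_{i_7}]\cdots[x_{i_{2k+2}},x_{i_{2k+3}}].\tag{2}$$
*Here the indices are as in (1), but $k\ge2$.*

The non-zero elements of $\mathcal B$ lie outside $T^{(4)}/T^{(5)}$, which explains why the calculations in [3] did not see them. We also prove Conjecture 1.2 of [6] for commutators whose lengths have opposite parity (Corollary 3).

We do not determine the whole of $\operatorname{Tor}R_n$ for $n\ge5$, and we leave open whether 2-torsion occurs. The bound in Theorem A is not claimed to be optimal.

### Results used

Besides the basis (1), we use the following facts.

**(F1)** [6, 7] In every $\mathbb Z[1/3]$-algebra $R$ we have $[T^{(n)}(R),R,R]\subseteq T^{(n+2)}(R)$. If $m$ or $n$ is odd, then $T^{(m)}(R)T^{(n)}(R)\subseteq T^{(m+n-1)}(R)$.

**(F2)** [4] We have $T^{(3)}T^{(3)}\subseteq T^{(4)}$. Modulo $T^{(4)}$, each $v_k$ is skew-symmetric in all its arguments and has order 3.

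**(F3)** [2, Theorem 1.1] Put $g=[a_1,a_2][a_3,a_4]+[a_1,a_3][a_2,a_4]$. Then $R_5$ satisfies the identities
$$[a_5,a_6,a_7]\,g=0,\qquad [g,a_5][a_6,a_7]+[g,a_6][a_5,a_7]=0.$$

## 2. Torsion of order 3

**Lemma 1.** *We have $w\equiv v_1\pmod{T^{(4)}}$ and $3w[x_6,x_7]\in T^{(5)}$.*

*Proof.* By the Leibniz rule, $w$ is a sum of ten products of a double and a triple commutator. In each product the variables form an even permutation of $x_1,\dots,x_5$. So (F2) gives $w\equiv10v_1\equiv v_1$.

Now work in $R_5$. For a permutation $\sigma=(a,b,c,d,e,f,h)$ of $1,\dots,7$, put
$$\langle ab|c\rangle=\operatorname{sgn}(\sigma)\,[x_a,x_b,x_c][x_d,x_e][x_f,x_h].$$
By the first identity of (F3), this depends only on $a,b,c$. It is symmetric in $a,b$, and the Jacobi identity gives
$$\langle ab|c\rangle+\langle bc|a\rangle+\langle ca|b\rangle=0.\tag{3}$$

For a splitting $m=\{ab,cd\}$ of four indices into two pairs, and a further index $e$, put
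$$\langle m|e\rangle=\langle ab|e\rangle+\langle cd|e\rangle=\operatorname{sgn}(\sigma)\big[[x_a,x_b][x_c,x_d],x_e\big][x_f,x_h].$$
The second identity of (F3) says that, for two splittings $m,m'$ of the same four indices,
$$\langle m|e\rangle-\langle m'|e\rangle\quad\text{does not depend on }e.\tag{4}$$

For $1\le i\le5$, let $M_i$ be the set of the three splittings of $\{1,\dots,5\}\setminus\{i\}$. Let $\mu_i\in M_i$ consist of $\{i+1,i+4\}$ and $\{i+2,i+3\}$, read modulo 5. Then $w[x_6,x_7]=\sum_i\langle\mu_i|i\rangle$. Summing (3) over the ten triples in $\{1,\dots,5\}$ gives $\sum_i\sum_{m\in M_i}\langle m|i\rangle=0$. Therefore, by (4),
$$3w[x_6,x_7]=\sum_i\sum_{m\in M_i}\big(\langle\mu_i|i\rangle-\langle m|i\rangle\big)=\sum_i\sum_{m\in M_i}\big(\langle\mu_i|6\rangle-\langle m|6\rangle\big).$$
Each pair $\{a,b\}\subset\{1,\dots,5\}$ lies in exactly one $\mu_i$. For each of the three indices $i\ne a,b$, it lies in exactly one $m\in M_i$. So $\langle ab|6\rangle$ has coefficient $3-3=0$ in the last sum. ∎

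*Proof of Theorem C.* By Lemma 1 and (F2), the elements (2) are killed by 3 in $R_5$, and they map to the basis elements (1) with $k\ge2$. It remains to show that the image of $\operatorname{Tor}R_5$ in $\operatorname{Tor}R_4$ involves no basis element with $k=1$.

Let $\Gamma$ be the unital subring generated by the commutators of length at least 2 in the variables. By [4, Section 2],
$$A=\bigoplus x_{j_1}\cdots x_{j_l}\Gamma,\qquad T^{(n)}=\bigoplus x_{j_1}\cdots x_{j_l}(T^{(n)}\cap\Gamma)\qquad(j_1\le\dots\le j_l).$$
The elements with $k=1$ come from the degree 5 part of $\Gamma$. The degree 5 part of $T^{(5)}$ is the degree 5 part of the free Lie ring, which is a direct summand of $A$. Hence $\Gamma/(\Gamma\cap T^{(5)})$ has no torsion in degree 5. ∎

To raise the class we tensor with exterior algebras, a standard device in this subject (compare [5]). Let $\Lambda$ be the ordinary tensor product of $s$ exterior rings, the $l$-th on two generators $e_l,f_l$.

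**Lemma 2.** *The ring $R_4\otimes\Lambda$ satisfies $[a_1,\dots,a_{2s+4}]=0$.*

*Proof.* Write $R=R_4$, with centre $Z(R)$. Put
$$V_i=R\ \ (i\le0),\quad V_1=[R,R]+T^{(3)}(R),\quad V_2=T^{(3)}(R)\cap Z(R),\quad V_i=0\ \ (i\ge3).$$
A triple commutator $c$ is central, and $[cr,r']=c[r,r']$ is central by (F2). Hence $[V_i,R]\subseteq V_{i+1}$ for all $i$. Clearly also $RV_i\subseteq V_{i-1}$.

Let $J$ be the ideal of $\Lambda$ generated by the central elements $e_lf_l$. Then $[J^j,\Lambda]\subseteq J^{j+1}$ and $J^{s+1}=0$. The formula
$$[r\otimes h,r'\otimes h']=[r,r']\otimes hh'+r'r\otimes[h,h']$$
shows inductively that commutators of length $n$ lie in $\sum_{j=0}^sV_{n-1-2j}\otimes J^j$. This sum is zero for $n=2s+4$. ∎

*Proof of Theorem B.* For $s\ge0$, take distinct variables and put
$$w_s=w\,[x_6,x_7]\prod_{l=1}^s[y_l,y_l',y_l''].$$
By Lemma 1 and (F1), a power of 3 annihilates $w_s$ in $R_{2s+5}$.

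Substitute $x_i\mapsto x_i\otimes1$, $y_l\mapsto y_l\otimes e_l$, $y'_l\mapsto1\otimes f_l$ and $y_l''\mapsto y_l''\otimes1$ in $R_4\otimes\Lambda$. The $l$-th triple commutator becomes $2[y_l,y_l'']\otimes e_lf_l$. So $w_s$ becomes $2^sv_{s+2}\otimes\prod_le_lf_l$, with $v_{s+2}$ evaluated at distinct variables. This is non-zero, so $w_s\notin T^{(2s+4)}$ by Lemma 2.

Thus $w_s$ is a non-zero element of 3-power order in both $R_{2s+4}$ and $R_{2s+5}$. ∎

**Corollary 3.** *If $m,n\ge2$ have opposite parity, then $[x_1,\dots,x_m][y_1,\dots,y_n]\notin T^{(m+n-1)}$.*

*Proof.* The two factors commute modulo $T^{(m+n)}$, so assume $m=3+2a$ and $n=2+2b$. Put $s=a+b$. For central $c\in R_4$ we have
$$[c\otimes e_l,\ r\otimes f_l,\ r'\otimes1]=2c[r,r']\otimes e_lf_l.$$
Start with a triple and a double commutator in distinct variables, whose first entries are tensored with $e_1\cdots e_a$ and $e_{a+1}\cdots e_s$ respectively. For each $l$, append entries $r_l\otimes f_l,\ r_l'\otimes1$ to the commutator containing $e_l$, where $r_l,r_l'$ are new variables.

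The displayed formula evaluates the first commutator exactly, and the second modulo $T^{(3)}(R_4)\otimes\Lambda$. By (F2), their product is $2^sv_{s+1}\otimes\prod_le_lf_l\ne0$. Now apply Lemma 2. ∎

## 3. A filtered differential algebra

The rest of the paper proves Theorem A. Fix a prime $p\ge5$. Put $\Bbbk=\mathbb Z_{(p)}$ and $A_\Bbbk=\Bbbk\langle X\rangle$.

We embed $A_\Bbbk$ in a filtered differential superalgebra $C$. After multiplication by sufficiently many commutators, its filtration agrees rationally with the ideals $T^{(n)}$ (Section 4). In the same stable sense, a part of $\operatorname{gr}C$ is a resolution of a part of $\operatorname{gr}A_\Bbbk$ (Section 5). This resolution turns a class of order $p$ in the homology of the symmetric group $S_p$ into a torsion element of $R_n$ (Section 6).

The embedding is a noncommutative version of the Feigin–Shoikhet map to even differential forms [8]. The filtration is the super version of Kapranov's commutator filtration [9].

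From now on, brackets, derivations, tensor products and symmetric algebras obey the usual sign rule for superalgebras.

Let
$$C=\Bbbk\langle X,\theta,t\rangle/(\theta^2-1,\ \theta t-t\theta),$$
where $\theta$ is odd, and $t$ and the variables are even. **Degree** will mean degree in $t$. Define an odd derivation $\partial$ by
$$\partial\theta=t,\qquad \partial t=0,\qquad\partial x=0\quad(x\in X).$$
It respects the relations and $\partial^2=0$. So $C$ is a cochain complex, and $A_\Bbbk\subset C$ consists of even cocycles of degree 0.

Put $u_x=\frac12(x+\theta x\theta)$ and $\xi_x=\frac12(\theta x-x\theta)$. Then $u_x$ is even, $\xi_x$ is odd, both supercommute with $\theta$, and
$$x=u_x+\theta\xi_x.$$
These formulas give mutually inverse maps between $C$ and $\mathrm{Cl}\otimes B$. Here $\mathrm{Cl}=\Bbbk[\theta]/(\theta^2-1)$, and $B$ is the free associative superalgebra on $t$ and all $u_x,\xi_x$. We write $C=B\oplus\theta B$.

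Give a Lie monomial of length $r$ in the generators of $B$ the **weight** $r-1$. Let $F^jB$ be the span of the products of Lie monomials of total weight at least $j$. Then
$$F^iB\cdot F^jB\subseteq F^{i+j}B,\qquad[F^iB,F^jB]\subseteq F^{i+j+1}B,$$
and every derivation of $B$ preserves the filtration. By the Poincaré–Birkhoff–Witt theorem, $\operatorname{gr}B$ is the free Poisson superalgebra $\mathcal P=\operatorname{Sym}(L)$, where $L=\bigoplus_{r\ge1}L_r$ is the free Lie superalgebra on the generators of $B$. Its bracket is written $\{\,,\}$.

Put $F^j=F^jB\oplus\theta F^jB$. The **symbol** of an element of $F^j$ is its class in $F^j/F^{j+1}$.

We have $[F^j,C]\subseteq F^jB+F^{j+1}$ and $[F^jB,C]\subseteq F^{j+1}$. Hence $[F^j,C,C]\subseteq F^{j+1}$, and so
$$T^{(2K+1)}(A_\Bbbk)\subseteq F^K\qquad(K\ge0).\tag{5}$$

Let $\partial_0$ be the odd derivation of $B$ given by
$$\partial_0u_x=-\tfrac12(t\xi_x+\xi_xt),\qquad\partial_0\xi_x=\tfrac12[t,u_x],\qquad\partial_0t=0.$$
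Then $\partial b=\partial_0b+\frac12\theta[t,b]$ for $b\in B$, since both sides are odd derivations $B\to C$ that agree on the generators. In particular $\partial$ preserves the filtration.

Let $\mathcal G$ be $\operatorname{gr}C=\mathrm{Cl}\otimes\mathcal P$ with the symmetrized product $\frac12(ab+(-1)^{|a||b|}ba)$. This is the supercommutative algebra
$$\mathcal G=\Lambda[\theta]\otimes\mathcal P,$$
in which $\theta^2=0$. The induced differential is an odd derivation of $\mathcal G$. On $\mathcal P$ it is also a derivation of the Poisson bracket, and
$$\partial\theta=t,\qquad\partial u_x=-t\xi_x,\qquad\partial\xi_x=\partial t=0.\tag{6}$$
The commutator $[x,y]\in F^0$ of two variables has symbol $-2\xi_x\xi_y$.

## 4. A stable rational converse to (5)

**Proposition 4.** *Let $h\in A_\Bbbk\cap F^K$, and let $y_1,y_2,\dots$ be distinct variables. For all large $N$,*
$$h\,[y_1,y_2]\cdots[y_{2N-1},y_{2N}]\in T^{(2K+2)}(\mathbb Q\langle X\rangle).$$

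*Proof.* In any $\mathbb Q$-superalgebra $R$, let $G_j$ be the ideal generated by the supercommutators of length $2j+1$. The inclusions (F1) are expressed by multilinear identities, so they hold with the sign rule in superalgebras. Thus
$$G_iG_j\subseteq G_{i+j},\qquad[G_j,R,R]\subseteq G_{j+1}.\tag{7}$$
Let $S=\mathbb Q\langle X,\varepsilon\rangle/G_K$, where $\varepsilon$ is a new odd generator. We first show that $h\varepsilon^{2N}=0$ in $S$ for large $N$.

*Step 1: invert $\varepsilon$.* Put $z=\varepsilon^2$. Since $\operatorname{ad}z$ is nilpotent, the powers of $z$ form an Ore denominator set. Let $S'=S[z^{-1}]$. The kernel of $S\to S'$ consists of the elements killed by a power of $z$.

Conjugation by $z$ is unipotent on $S'$. Therefore, for $a_i\in S$,
$$[a_1z^{m_1},\dots,a_{2K+1}z^{m_{2K+1}}]\,z^{-\sum m_i}$$
is a polynomial function of the integers $m_i$. It vanishes when all $m_i\ge0$, so it vanishes identically. Thus $G_K=0$ in $S'$ as well. In Steps 2 and 3, $G_j$ refers to $S'$.

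*Step 2: decompose $S'$.* Consider the automorphism $\alpha(a)=(-1)^{|a|}\varepsilon a\varepsilon^{-1}$. Its square is conjugation by $z$. So $S'=S_+\oplus S_-$, where $S_\pm$ are the generalized eigenspaces of $\alpha$ for $\pm1$. This is an algebra grading, compatible with parity and with the ideals $G_j$. Also $\varepsilon\in S_-$, so $S_-=\varepsilon S_+$.

Let $a\in S_+\cap G_j$. By (7),
$$(\alpha^2-1)a=[\varepsilon,[\varepsilon,a]]z^{-1}\in G_{j+1}.$$
On $S_+$ the operator $\alpha+1$ has an inverse that is a polynomial in $\alpha$. Hence $\alpha(a)\equiv a\pmod{G_{j+1}}$, and so
$$2a\equiv a+\alpha^{-1}(a)=[\varepsilon,\varepsilon^{-1}a]\pmod{G_{j+1}}.$$
Applying (7) again, we obtain
$$[S_+\cap G_j,\ S']\subseteq G_{j+1}.\tag{8}$$

*Step 3: compare with $C$.* Tensor $S'$ with the superalgebra $\mathbb Q[e]/(e^2+1)$, where $e$ is odd. The element $g=e\varepsilon$ is even. It satisfies $g^2=z$ and $gag^{-1}=\alpha(a)$ for $a\in S'$. Put
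$$B'_j=(S_+\cap G_j)\oplus g(S_+\cap G_j),\qquad B'=B_0'=S_+\oplus eS_-.$$
Then $B'_iB'_j\subseteq B'_{i+j}$ and $B'_K=0$.

For $a\in S_+\cap G_j$ we have $[g,a]=(\alpha(a)-a)g\in B'_{j+1}$. Together with (8), $[g,g]=0$ and the Leibniz rule, this gives $[B_j',B']\subseteq B'_{j+1}$. So every superalgebra homomorphism $B\to B'$ kills $F^KB$.

The element $\theta e$ has square 1 and commutes with $S'$. Hence
$$\iota(a_++a_-)=a_++\theta e\,a_-\qquad(a_\pm\in S_\pm)$$
is an injective homomorphism $S'\to\mathrm{Cl}\otimes B'$. The homomorphism $C\to\mathrm{Cl}\otimes B'$ given by
$$\theta\mapsto\theta,\qquad t\mapsto0,\qquad u_x\mapsto x_+,\qquad\xi_x\mapsto ex_-$$
kills $F^K$ and sends $x$ to $\iota(x)$. Therefore $\iota(h)=0$, and $h\varepsilon^{2N}=0$ in $S$ for large $N$.

*Step 4: remove $\varepsilon$.* Map $S$ to the tensor product of $\mathbb Q\langle X\rangle/G_K$ with the exterior algebra on $\gamma_1,\dots,\gamma_{2N}$, by $\varepsilon\mapsto\sum y_i\otimes\gamma_i$. We obtain
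$$h\,\mathrm{St}_{2N}(y_1,\dots,y_{2N})\in G_K\subset\mathbb Q\langle X\rangle,$$
where $\mathrm{St}$ is the standard polynomial.

Modulo $G_1$, the product $\omega=[y_1,y_2]\cdots[y_{2N-1},y_{2N}]$ is skew-symmetric, so $\mathrm{St}_{2N}\equiv2^{-N}(2N)!\,\omega$. If $h\in G_{K-1}$, then (7) gives $h\omega\in G_K$.

The general case follows by induction on $K$, the case $K=0$ being trivial. First multiply $h$ by enough of the commutators to place it in $G_{K-1}$. The product is still in $F^K$, so the preceding argument applies to it with the remaining variables.

Finally, one more commutator takes $G_K=T^{(2K+1)}$ into $T^{(2K+2)}$, by (F1). ∎

## 5. A resolution

### 5.1 Stable symbols

Let $\mathcal A\subset\mathcal G$ be the direct sum over $j$ of the images of $A_\Bbbk\cap F^j$ in $F^j/F^{j+1}$. It is a subalgebra consisting of even cocycles of degree 0. It contains $x=u_x+\theta\xi_x$ and $\xi_x\xi_y$.

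Let $a\in\mathcal G$ be homogeneous in weight and parity. Call $a$ a **stable symbol** if $a\,\xi_{y_1}\cdots\xi_{y_m}\in\mathcal A$ for some $m\ge0$ and some distinct variables $y_i$ not occurring in $a$. The choice of these variables is irrelevant, and $m$ may be increased by 2.

Products of stable symbols are stable symbols, and so are linear combinations with a fixed weight and parity. If $a\xi_y$ is a stable symbol and $y$ does not occur in $a$, then $a$ is a stable symbol.

Let $\mathcal Z$ be the span of the stable symbols lying in $\mathcal P$. It contains $\xi_x$ and
$$e_{xy}=x\xi_y+y\xi_x=u_x\xi_y+u_y\xi_x.$$

**Lemma 5.** *$\mathcal Z$ is closed under the Poisson bracket.*

*Proof.* An element $a\in\mathcal A\cap\mathcal P$ of weight $j$ is the symbol of some $f=a'+\theta a''\in A_\Bbbk$ with $a'\in F^jB$ and $a''\in F^{j+1}B$. Taking the commutator of two such representatives gives
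$$\{a,b\}\in\mathcal A\qquad(a,b\in\mathcal A\cap\mathcal P).\tag{9}$$
For variables $x,y$, the commutator $[f,x]$ lies in $F^{j+1}$, and its symbol lies in $\mathcal P+\theta\{a,\xi_x\}$. So $[f,x,y]\in F^{j+1}$ has symbol $-2\{a,\xi_x\}\xi_y$. Thus
$$\{a,\xi_x\}\in\mathcal Z\qquad(a\in\mathcal A\cap\mathcal P).\tag{10}$$

Applying (10) to $\{\xi_v\xi_x,\xi_y\}$ gives
$$\xi_v\{\xi_x,\xi_y\}\equiv\xi_x\{\xi_v,\xi_y\}\pmod{\mathcal Z}.$$
So, modulo $\mathcal Z$, the expression $\xi_{v'}\xi_v\{\xi_x,\xi_y\}$ is symmetric in $v,x$ and skew-symmetric in $v',v$. These two transpositions are conjugate in $S_3$, so the expression is congruent to its negative. It therefore lies in $\mathcal Z$. Taking $v,v'$ to be new variables, we get
$$\{\xi_x,\xi_y\}\in\mathcal Z.\tag{11}$$

Now let $a,b\in\mathcal Z$ be homogeneous and let $x\in X$. Choose products $\omega,\omega'$ of $\xi$'s in disjoint sets of new variables such that $a\omega,b\omega'\in\mathcal A$. Expanding $\{a\omega,\xi_x\}$ and using (10) and (11) gives $\{a,\xi_x\}\omega\in\mathcal Z$. Hence $\{a,\xi_x\}\in\mathcal Z$ for every $x$, and likewise for $b$.

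Finally, expand $\{a\omega,b\omega'\}$, which lies in $\mathcal Z$ by (9). All terms other than $\pm\{a,b\}\omega\omega'$ are now known to lie in $\mathcal Z$. So $\{a,b\}\in\mathcal Z$. ∎

### 5.2 The complex $D$

Fix $K\ge2$ and distinct variables $x_1,\dots,x_p,y_0,y_1,y_2,\dots$. Put
$$I_N=\{x_1,\dots,x_p,y_0,\dots,y_{2N}\}.$$
All our objects $M$ are multigraded by the variables, with $u_x$ and $\xi_x$ each counting as one occurrence of $x$. Let $M_N$ be the part that is multilinear in $I_N$ and involves no other variable. There is no condition on $t$ or $\theta$.

Right multiplication by $[y_{2N+1},y_{2N+2}]$, or by its symbol $-2\xi_{y_{2N+1}}\xi_{y_{2N+2}}$, gives maps $M_N\to M_{N+1}$. Let $M_\infty$ be the direct limit. These maps commute with $\partial$ and with the group $G=S_p$ permuting $x_1,\dots,x_p$.

Let $\mathcal D\subset\mathcal G$ be the subalgebra generated by $\theta$ and $L_1,\dots,L_{p-1}$. Let $D\subset\mathcal D$ be the span of the elements of weight $K-1$ whose parity is congruent to their degree modulo 2.

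**Proposition 6.** *$D$ is a subcomplex of $\mathcal G$. Moreover $H^j(D_\infty)=0$ for $j>0$, and $H^0(D_\infty)=(D\cap\mathcal A)_\infty$.*

*Proof. Step 1: leading terms.* Call a factor from $L_r$ with $r\ge2$ *long*. Let $\Phi^c\subset\mathcal D$ be spanned by the monomials with at least $c$ long factors. This filtration is finite in each weight.

Put $\mathcal O=\Lambda[\theta]\otimes\operatorname{Sym}(L_1)$. Write the letters inside long factors as $\delta u_x,\delta\xi_x,\delta t$. They span a copy $\delta L_1$ of $L_1$. Extend $\delta$ to an even derivation $\operatorname{Sym}(L_1)\to\operatorname{Sym}(L_1)\otimes\delta L_1$.

For $f_i\in\operatorname{Sym}(L_1)$ and $2\le r\le p-1$, the Leibniz rule and induction on $r$ show that $\{f_1,\dots,f_r\}\in\mathcal D$ and
$$\{f_1,\dots,f_r\}\equiv[\delta f_1,\dots,\delta f_r]\pmod{\Phi^2}.\tag{12}$$
The bracket on the right is extended $\mathcal O$-multilinearly.

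By (6) and (12), $\partial$ preserves $\mathcal D$, $D$ and each $\Phi^c$. On $\operatorname{gr}_\Phi\mathcal D$ it acts on the letters inside long factors by
$$\partial(\delta u_x)=-\xi_x\,\delta t-t\,\delta\xi_x,\qquad\partial(\delta\xi_x)=\partial(\delta t)=0.$$

We now change coordinates. Let $\Omega\subset\mathcal O$ be generated by the cocycles $x$ and $\xi_x$, and let $\Sigma=\Lambda[\theta]\otimes\Bbbk[t]$. Then $\mathcal O=\Sigma\otimes\Omega$. Put
$$\eta_x=\delta u_x+\theta\,\delta\xi_x,\qquad\zeta_x=\delta\xi_x,\qquad\tau=-\delta t.$$
The free $\Omega$-module $E$ on these elements is a complex in degrees 0 and 1, with
$$\partial\eta_x=\xi_x\tau,\qquad\partial\zeta_x=\partial\tau=0.$$
As complexes,
$$\operatorname{gr}_\Phi\mathcal D=\Sigma\otimes\operatorname{Sym}_\Omega\Big(\bigoplus_{r=2}^{p-1}L_r(E)\Big),\tag{13}$$
where $L_r(E)$ is the $r$-th Lie power over $\Omega$. Since $\partial(\theta t^j)=t^{j+1}$, the complex $\Sigma$ is the direct sum of $\Bbbk$ and a contractible complex. It can therefore be omitted when computing cohomology.

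*Step 2: tensor powers.* Put $\rho_{xy}=\xi_y\eta_x+\xi_x\eta_y$. We claim that $(E^{\otimes r})_\infty$, with tensor products over $\Omega$, has no cohomology in positive degrees. We also claim that its $H^0$ is spanned by $\Omega$-multiples of tensor products of $\rho$'s and $\zeta$'s.

For a variable $y$, define an even $\Omega$-linear map $h_y:E\to E$ by $h_y\tau=\eta_y$ and $h_y\eta_x=h_y\zeta_x=0$. The map $\varphi_y=\xi_y-(\partial h_y-h_y\partial)$ acts by
$$\tau\mapsto0,\qquad\eta_x\mapsto\rho_{xy},\qquad\zeta_x\mapsto\xi_y\zeta_x.$$
Let $a\in(E^{\otimes r})_N$ be a cocycle. Applying $\varphi_y$ in one tensor position gives a cocycle cohomologous to $\xi_ya$. Do this in all $r$ positions, using the next $r$ variables. If $r$ is odd, multiply by one more new $\xi$.

The result is cohomologous to a unit multiple of the image of $a$ in the direct system. If $a$ has positive degree, the result is zero, because every term of $a$ contains $\tau$. If $a$ has degree 0, the result has the stated form. This proves both claims.

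*Step 3: Lie and symmetric powers.* For $r<p$, the Dynkin–Specht–Wever idempotent makes $L_r(E)$ a direct summand of the complex $E^{\otimes r}$. Consider
$$Q=L_{r_1}(E)\otimes\dots\otimes L_{r_c}(E)\qquad(2\le r_i\le p-1).$$
By Step 2, $Q_\infty$ has no cohomology in positive degrees. Its $H^0$ is spanned by $\Omega$-multiples of tensor products of Lie monomials in the $\rho$'s and $\zeta$'s.

The symmetric algebra in (13) is a direct sum of complexes of coinvariants $Q_W$, where $W$ permutes the factors of equal length. Since $[\tau,\tau]=0$, each Lie factor involves at least one variable. In $Q_N$ the factors therefore involve non-empty, disjoint sets of variables, and $W$ permutes these tuples of sets freely. So the terms of $Q_N$ are free $\Bbbk W$-modules, and those of $Q_\infty$ are flat.

Consequently the bounded exact sequence
$$0\to H^0(Q_\infty)\to Q_\infty^0\to Q^1_\infty\to\cdots\to0$$
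remains exact after taking $W$-coinvariants. Thus $(\operatorname{gr}_\Phi\mathcal D)_\infty$ has no cohomology in positive degrees. Its $H^0$ is spanned by $\Omega$-multiples of products of Lie monomials in the $\rho$'s and $\zeta$'s. Since $D$ is a direct summand of the filtered complex $\mathcal D$, we get $H^j(D_\infty)=0$ for $j>0$.

*Step 4: degree zero.* A direct calculation gives
$$\delta e_{xy}=\rho_{xy}+x\zeta_y+y\zeta_x.$$
So in the spanning set just obtained we may use $\delta e_{xy}$ and $\delta\xi_x$ in place of $\rho_{xy}$ and $\zeta_x$. By (12), each spanning element is then the leading term of a product
$$b\prod_i\{f_{i1},\dots,f_{ir_i}\},\qquad b\in\Omega,\quad 2\le r_i\le p-1,$$
where each $f_{ij}$ is some $e_{xy}$ or $\xi_x$. By Lemma 5, this product is a stable symbol. If it lies in $D_N$, then it is even, so its image in $D_{N'}$ belongs to $\mathcal A$ for large $N'$.

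Given a degree 0 cocycle in $D_\infty$, we can therefore cancel its leading term by subtracting an element of $(D\cap\mathcal A)_\infty$. The difference is again a cocycle. The filtration $\Phi$ is finite, so this process terminates. ∎

## 6. Proof of Theorem A

Put $q=p(p-2)=(p-1)^2-1$. If $n>2(p-1)^2$, then $n\in\{2K+1,2K+2\}$, where
$$K=q+s+1,\qquad s\ge0.$$
We use the notation of Section 5.2 for this $K$.

### 6.1 A class of order $p$

Recall that $H_{2i-1}(S_p,\Bbbk)\cong\mathbb Z/p$ when $i$ is a positive multiple of $p-1$. Indeed, this group is the group of coinvariants of $H_{2i-1}(\mathbb Z/p,\Bbbk)=\mathbb Z/p$ under $\mathbb F_p^\times$, which acts by $i$-th powers. Since $q+1$ is divisible by $2(p-1)$, there is an element $\gamma\in H_q(G,\Bbbk)$ of order $p$.

For $N\ge s$, define the following element of $\mathcal G$:
$$c_N=\prod_{a=1}^p\Big((\operatorname{ad}t)^{p-2}u_{x_a}+\theta(\operatorname{ad}t)^{p-2}\xi_{x_a}\Big)\cdot\xi_{y_0}\prod_{l=1}^s\{\xi_{y_{2l-1}},\xi_{y_{2l}}\}\prod_{l=s+1}^N(-2\xi_{y_{2l-1}}\xi_{y_{2l}}).$$
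It has degree $q$ and weight $q+s=K-1$. It is odd, as is $q$, and its Lie factors have length at most $p-1$. So $c_N\in D_N$.

The first $p$ factors are the symbols of the even cocycles $(\operatorname{ad}t)^{p-2}x_a$. The other factors are cocycles by (6). Hence $c_N$ is a $G$-invariant cocycle. It maps to $c_{N+1}$ in the direct system.

Let $P_\bullet$ be a free resolution of the trivial $\Bbbk G$-module $\Bbbk$. For a bounded cochain complex $Y$ of $\Bbbk G$-modules, consider the hyperhomology
$$\mathbb H_i(Y)=H_i(P_\bullet\otimes_{\Bbbk G}Y),$$
where $P_a\otimes Y^j$ has homological degree $a-j$. It is invariant under quasi-isomorphisms and commutes with direct limits. For a single module $M$ placed in degree $j$, we have $\mathbb H_i=H_{i+j}(G,M)$.

Let $D'_N\subset D_N$ be the truncation
$$D^0_N\to\dots\to D_N^{q-1}\to\ker(\partial|_{D^q_N}).$$
Sending $1$ to $c_N$ maps $\Bbbk$, placed in degree $q$, into $D_N'$. Let $\gamma_N\in\mathbb H_0(D'_N)$ be the image of $\gamma$. These classes are compatible and are killed by $p$.

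### 6.2 The class does not vanish

**Lemma 7.** *For each $N\ge s$ there is a $G$-equivariant quotient $Y$ of the complex $(C/F^K)_N$, concentrated in degrees $0,\dots,q$, such that:*

1. *$H_i(G,Y^j)=0$ for all $i>0$ and $j<q$;*
2. *there is a $G$-invariant linear map $\lambda:Y^q\to\Bbbk$ for which $\lambda(c_N)$ is a unit.*

*Consequently $\gamma_N$ has non-zero image in $\mathbb H_0(Y)$.*

*Proof.* Divide $y_0,\dots,y_{2N}$ into blocks: the $s$ pairs $\{y_1,y_2\},\dots,\{y_{2s-1},y_{2s}\}$, and singletons. Let $U$ be the tensor product of $\Bbbk[t]$ and one free superalgebra for each block, generated by the $u_y,\xi_y$ with $y$ in that block. Form the free product
$$\bar B=U*\Bbbk\langle u_{x_a},\xi_{x_a}:1\le a\le p\rangle.$$
This is a quotient of $B$, with the letters of variables outside $I_N$ sent to zero.

The derivation $\partial_0$ descends to $\bar B$: on $U$ it is given by $u_y\mapsto-t\xi_y$ and $\xi_y,t\mapsto0$, which respects the defining relations of $U$. Hence $\partial$ descends to $\bar C=\bar B\oplus\theta\bar B$. Let $\bar F^K$ be the image of $F^K$. Let $Y$ be the quotient of $(\bar C/\bar F^K)_N$ by its terms of degree greater than $q$.

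*The structure of $\bar B_N$.* The algebra $U$ is an enveloping algebra. Fix a basis of $U$ consisting of monomials $m$, and let $|m|$ denote length. By Lazard elimination, $\bar B$ is the smash product of $U$ with the free algebra on the elements $\operatorname{ad}(m)u_{x_a}$ and $\operatorname{ad}(m)\xi_{x_a}$. Here $\operatorname{ad}$ is extended multiplicatively to $U$.

Thus $\bar B_N$ is a direct sum of submodules indexed by tuples $(m_a,\kappa_a)_{a=1}^p$, where $m_a$ is a basis monomial and $\kappa_a$ is one of the symbols $u,\xi$. Put $z_a=\operatorname{ad}(m_a)(\kappa_a)_{x_a}$. The corresponding summand has the basis
$$z_{\sigma(1)}\cdots z_{\sigma(p)}\,m,\tag{14}$$
where $\sigma\in S_p$ and $m$ is a basis monomial that is multilinear in the remaining $y$'s.

The image of $F^KB$ is compatible with this decomposition. To see this, note that reordering Lie factors produces only extra terms of greater weight. So we may move the factors without $x$'s to the right. The other factors are linear combinations of Lie monomials in elements $z_a$.

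The multilinear part of the image is therefore spanned by products $\ell_1\cdots\ell_c\,h$, each lying in a single summand. Here the $\ell_i$ are Lie monomials in $z_1,\dots,z_p$, the element $h$ is a product of Lie monomials in $U$, and
$$\sum_a|m_a|+(p-c)+\operatorname{wt}(h)\ge K.$$
In $U$, the element $t$ is central and different blocks supercommute. A non-zero long factor of $h$ therefore has length 2 and uses up one of the $s$ pairs. So $\operatorname{wt}(h)\le s$, and every non-zero spanning product satisfies
$$\sum_a|m_a|+(p-c)\ge q+1.\tag{15}$$

*Proof of 1.* Let $G_0\subset G$ be generated by a $p$-cycle. It permutes the summands, and it fixes a summand only when all the pairs $(m_a,\kappa_a)$ are equal. In that case multilinearity in the $y$'s forces $m_1=\dots=m_p=t^l$.

In degree $j<q$ we then have $l\le p-3$. Hence
$$\sum_a|m_a|+(p-c)\le p(p-3)+p-1=q-1.$$
By (15), $\bar F^K$ meets such a summand trivially in degree $j$. Moreover $G_0$ permutes its basis (14) freely. All the other summands are permuted freely by $G_0$. The same applies to $\theta\bar B$.

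Thus $Y^j$, as a $G_0$-module, is induced from the trivial subgroup, and $H_i(G_0,Y^j)=0$ for $i>0$. The index of $G_0$ in $G$ is a unit in $\Bbbk$, so the transfer gives assertion 1.

*Proof of 2.* On the degree $q$ part of $\bar C_N$, define $\lambda$ as follows. Discard $\theta\bar B$ and project to the summand in which $z_a=(\operatorname{ad}t)^{p-2}u_{x_a}$ for all $a$. Then add the coefficients of the $p!$ elements (14) with $m=\xi_{y_0}\xi_{y_1}\cdots\xi_{y_{2N}}$.

This map is $G$-invariant. In the chosen summand $\sum|m_a|=q$, so (15) forces $c<p$. Thus some $\ell_i$ is a commutator of length at least 2 in the even elements $z_a$, and its coefficients add up to zero. So $\lambda$ kills $\bar F^K$. From the definition of $c_N$ we get $\lambda(c_N)=(-2)^{N-s}$, which is a unit.

*The last assertion.* By assertion 2, the map $H_q(G,\Bbbk)\to H_q(G,Y^q)$ defined by $c_N$ is split injective. Let $Y^{<q}$ be the quotient of $Y$ by its top term. There is an exact sequence
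$$\mathbb H_1(Y^{<q})\to H_q(G,Y^q)\to\mathbb H_0(Y).$$
By assertion 1, $H_{j+1}(G,Y^j)=0$ for $0\le j<q$, so $\mathbb H_1(Y^{<q})=0$. The second map is therefore injective, and $\gamma$ has non-zero image in $\mathbb H_0(Y)$. ∎

### 6.3 The torsion element

By Proposition 6, the inclusion $(D\cap\mathcal A)_\infty\to D'_\infty$ is a quasi-isomorphism. Hence
$$\varinjlim\mathbb H_0(D'_N)=\varinjlim\big((D\cap\mathcal A)_N\big)_G.$$
So for some $N_0\ge s$ there is an element $\beta\in((D\cap\mathcal A)_{N_0})_G$ that maps to $\gamma_{N_0}$ and satisfies $p\beta=0$.

Choose $f\in(A_\Bbbk\cap F^{K-1})_{N_0}$ whose symbol represents $\beta$. For $N\ge N_0$, put
$$\omega_N=\prod_{l=N_0+1}^N[y_{2l-1},y_{2l}].$$

Let $\pi$ be the substitution sending all of $x_1,\dots,x_p$ to $x_1$. It identifies the coinvariants $((A_\Bbbk)_N)_G$ with the component of $A_\Bbbk$ in which $x_1$ occurs $p$ times and each of $y_0,\dots,y_{2N}$ occurs once.

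The ideal $T^{(2K+1)}(A_\Bbbk)$ is spanned by the elements $b[a_1,\dots,a_{2K+1}]b'$, where $a_i,b,b'$ are monomials. Relabelling the $p$ occurrences of $x_1$ shows that its intersection with this component is $\pi\big(T^{(2K+1)}(A_\Bbbk)_N\big)$.

**First claim: $\pi(f\omega_N)\notin T^{(2K+1)}(A_\Bbbk)$ for every $N\ge N_0$.** Put $M=A_\Bbbk/(A_\Bbbk\cap F^K)$. If the claim failed, then by (5) and the preceding remarks, $f\omega_N$ would vanish in $(M_N)_G$. But $M_N$ consists of degree 0 cocycles of $(C/F^K)_N$, so it maps to the complex $Y$ of Lemma 7. The induced map $(M_N)_G\to\mathbb H_0(Y)$ sends the class of $f\omega_N$ to the image of $\gamma_N$. That image is non-zero by Lemma 7, a contradiction.

**Second claim: $\pi(f\omega_N)\in T^{(2K+2)}(\mathbb Q\langle X\rangle)$ for large $N$.** Since $p\beta=0$, there is $h\in(A_\Bbbk\cap F^K)_{N_0}$ such that
$$pf-h\in\sum_{\sigma\in G}(\sigma-1)(A_\Bbbk)_{N_0}.$$
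Then $p\,\pi(f\omega_N)=\pi(h\omega_N)$, and Proposition 4 proves the claim.

For large $N$, the two claims show that $\pi(f\omega_N)$ is a non-zero torsion element of $R_n\otimes\mathbb Z_{(p)}$, both for $n=2K+1$ and for $n=2K+2$. The torsion subgroup of $R_n\otimes\mathbb Z_{(p)}$ is the $p$-primary torsion subgroup of $R_n$. Hence $R_n$ contains an element of order $p$. ∎

## References

1. S. Bhupatiraju, P. Etingof, D. Jordan, W. Kuszmaul, J. Li, *Lower central series of a free associative algebra over the integers and finite fields*, J. Algebra 372 (2012), 251–274.
2. E. A. da Costa, A. Krasilnikov, *Relations in universal Lie nilpotent associative algebras of class 4*, arXiv:1306.4294.
3. K. Cordwell, T. Fei, K. Zhou, *On lower central series quotients of finitely generated algebras over $\mathbb Z$*, arXiv:1309.1237.
4. G. Deryabina, A. Krasilnikov, *The torsion subgroup of the additive group of a Lie nilpotent associative ring of class 3*, arXiv:1308.4172.
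5. G. Deryabina, A. Krasilnikov, *Products of commutators in a Lie nilpotent associative algebra*, arXiv:1509.08890.
6. G. Deryabina, A. Krasilnikov, *On some products of commutators in an associative ring*, arXiv:1812.03585.
7. C. W. G. Dias Jr, A. Krasilnikov, *On Lie nilpotent associative algebras*, arXiv:1709.05728.
8. B. Feigin, B. Shoikhet, *On $[A,A]/[A,[A,A]]$ and on a $W_n$-action on the consecutive commutators of free associative algebras*, Math. Res. Lett. 14 (2007), 781–795.
9. M. Kapranov, *Noncommutative geometry based on commutator expansions*, J. Reine Angew. Math. 505 (1998), 73–118.
10. A. Krasilnikov, *The additive group of a Lie nilpotent associative ring*, J. Algebra 392 (2013), 10–22.
11. S. V. Pchelintsev, *Relatively free associative Lie nilpotent algebras of rank 3*, Sib. Èlektron. Mat. Izv. 16 (2019), 1937–1946.
12. S. V. Pchelintsev, *Construction and applications of an additive basis for the relatively free associative algebra with the Lie nilpotency identity of degree 5*, Sibirsk. Mat. Zh. 61 (2020), no. 1, 175–193.
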